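\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{lmodern, dsfont, amsmath, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\var}{\mathrm{Var}}

\title{On soft capacities and metastable time scales:\\
a short proof through one Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Gaudilli\`ere and Milanesi proved that, for a reversible dynamics
with two possibly overlapping metastable sets, a soft capacity determines the
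sharp asymptotics of both the relaxation time and the mean transition time.
We give a short and self-contained proof of this theorem. The three quantities
are compared with the mean time spent in the initial set before the transition,
by means of the Cauchy--Schwarz inequality and the two local Poincar\'e
inequalities. No quasi-stationary distribution, trace process or coupling is
needed, and some of the original hypotheses can be dropped.
\end{abstract}

\section{Model and main results}

This paper is concerned with reversible Markov processes whose configuration
space is covered by two sets $\RR$ and $\SS$, in each of which local equilibrium
is reached long before the process passes from $\RR$ to $\SS$. An example is the
kinetic Ising model at fixed subcritical temperature in a small positive field.
There $\RR$ stands for the minus phase, $\SS$ for the plus phase, and
configurations with a nearly critical droplet may belong to both~\cite{GMV}.
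Two questions arise for such a system:
\begin{itemize}
\item[i.] How long does it take to relax to global equilibrium?
\item[ii.] Starting from local equilibrium in $\RR$, how long does it take to
settle in $\SS$?
\end{itemize}
Theorem~1 of~\cite{BGM} answers both in terms of a single soft capacity. Our aim
is to prove that theorem directly. The idea is to take as reference the mean
time $\tau$ spent in $\RR$ before the transition. This number is the average of
the solution of a Poisson equation. It is therefore the best constant in a
quadratic inequality, which can be set against the variational formulas for the
capacity and the spectral gap.

Section~\ref{s:result} states the theorem and Section~\ref{s:literature} reviews
earlier work. Section~\ref{s:basic} contains three elementary lemmas and
Section~\ref{s:proof} the proof. Section~\ref{s:law}, which is not used in the
proof, obtains the exponential law of the transition time as a by-product.

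\subsection{Relaxation and transition times}\label{s:result}

Consider a finite set $\XX = \RR \cup \SS$, with $\SS$ and $\RR \setminus \SS$
non-empty, and an irreducible continuous time Markov process $X$ on $\XX$ with
jump rates $w(x,y)$, reversible for a probability measure $\mu$. We write
$\nu(f)$ for the mean of $f$ under $\nu$. The generator, the Dirichlet form and
the relaxation time are
$$
(\LL f)(x) = \sum_{y \neq x} w(x,y)[f(y) - f(x)], \qquad
\DD(f) = \frac12 \sum_{x,y \in \XX} \mu(x) w(x,y) [f(x) - f(y)]^2,
$$
$$
\frac1\gamma = \max_{f \text{ non-constant}} \frac{\var_\mu(f)}{\DD(f)}\,.
$$
For a non-empty $\YY \subset \XX$, suppressing the jumps that leave $\YY$ gives
the restricted process $X_\YY$, which is reversible for
$\mu_\YY = \mu(\cdot \mid \YY)$. When it is irreducible, $\gamma_\YY$ is its
spectral gap, with $1/\gamma_\YY = 0$ for a singleton. The exit rate of $\YY$ is
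$$
\phi^*_\YY = \min\left\{ \frac{\DD(f)}{\mu(f^2)} :
f \neq 0,\ f = 0 \text{ outside } \YY \right\},
$$
and $\ell_\YY(t) = \int_0^t \one_\YY(X(t'))\,dt'$ is the time spent in $\YY$ up
to time $t$.

Given $\kappa, \lambda > 0$, take exponential variables $\sigma_\kappa$ and
$\sigma_\lambda$ with these rates, independent of each other and of $X$, and set
$$
T_{\kappa_\RR} = \min\{t : \ell_\RR(t) \geq \sigma_\kappa\}, \qquad
T_{\lambda_\SS} = \min\{t : \ell_\SS(t) \geq \sigma_\lambda\}.
$$
Thus the transition time $T_{\lambda_\SS}$ is the lifetime of $X$ killed at rate
$\lambda$ in $\SS$. With $V(x) = \P_x(T_{\kappa_\RR} < T_{\lambda_\SS})$, the
soft capacity is
\begin{equation}\label{e:capdef}
C_\kappa^\lambda(\RR,\SS)
= \DD(V) + \kappa\,\mu\bigl(\one_\RR (V-1)^2\bigr)
+ \lambda\,\mu\bigl(\one_\SS V^2\bigr).
\end{equation}

All these data, including $\XX$, may depend on a parameter that tends to some
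limit. The notations $a \ll b$ and $a \sim b$ mean that $a/b$ tends to $0$ and
to $1$, respectively. The assumptions of~\cite{BGM} are the following.

\medskip\noindent
{\bf Hypotheses $(H)$:} {\it
\begin{itemize}
\item[1.] Each of $X_\RR$, $X_\SS$, $X_{\RR \setminus \SS}$ and
$X_{\SS \setminus \RR}$ is irreducible.
\item[2.] $\phi^*_{\RR \setminus \SS} \ll \gamma_\RR$ and
$\phi^*_{\SS \setminus \RR} \ll \gamma_\SS$.
\item[3.] $\mu(\SS) \geq \mu(\RR)$ and
$\phi^*_{\RR \setminus \SS} \ll \gamma_\SS$.
\end{itemize}}

\begin{thm}[{\cite[Theorem 1]{BGM}}]\label{t:main}
Suppose that $(H)$ holds and that
$$
\phi^*_{\RR \setminus \SS} \ll \kappa \ll \gamma_\RR, \qquad
\phi^*_{\RR \setminus \SS} \vee \phi^*_{\SS \setminus \RR}
\ll \lambda \ll \gamma_\SS.
$$
Then
$$
\frac1\gamma \sim \frac{\mu(\RR)\mu(\SS)}{C_\kappa^\lambda(\RR,\SS)}
\qquad\text{and}\qquad
\E_{\mu_\RR}\bigl[T_{\lambda_\SS}\bigr]
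\sim \frac{\mu(\RR)}{C_\kappa^\lambda(\RR,\SS)}\,.
$$
\end{thm}

\noindent{\bf Comments:}
\begin{itemize}
\item[i.] We will deduce this from Theorem~\ref{t:bounds}, which gives explicit
bounds for all $\kappa$ and $\lambda$.
\item[ii.] The proof uses neither the two conditions on
$\phi^*_{\SS \setminus \RR}$ nor the irreducibility of $X_{\RR \setminus \SS}$
and $X_{\SS \setminus \RR}$. The condition $\mu(\SS) \geq \mu(\RR)$ only serves
to keep $\mu(\SS)$ away from zero.
\item[iii.] For the mean transition time alone, it is enough that $X_\RR$ be
irreducible, with $\phi^*_{\RR \setminus \SS} \ll \kappa \ll \gamma_\RR$ and
$\phi^*_{\RR \setminus \SS} \ll \lambda$. Nothing is required of $\gamma_\SS$
or $\mu(\SS)$.
\item[iv.] Theorems~2 and~3 of~\cite{BGM} deal, under stronger hypotheses, with
temporal means and local thermalization. They are not considered here.
\end{itemize}

\subsection{The role of quasi-stationary measures}\label{s:literature}

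The pathwise approach~\cite{CGOV} made exponential transition times a central
feature of metastability, and the potential-theoretic approach~\cite{BEGK}
expressed their means and the low-lying spectrum through capacities. Soft
capacities were introduced by Bianchi and Gaudilli\`ere~\cite{BG}, who treated
the case where $\RR$ and $\SS$ form a partition. The extension to overlapping
sets is due to~\cite{BGM}. Schlichting and Slowik~\cite{SchS} obtained related
formulas with ordinary capacities, under different hypotheses.

The proof in~\cite{BGM}, which is the only one we know for
Theorem~\ref{t:main}, is organized around the {\it soft measure}, that is, the
quasi-stationary distribution of the trace on $\RR$ of the killed process.
Monotonicity in $\lambda$ is first established for two eigenvalues attached to
this trace. The soft measure is then shown to be close to $\mu_\RR$, and a
coupling turns this into estimates on $V$. A second quasi-stationary
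distribution, on $\XX$, links the soft exit rate with the capacity. The mean
transition time is finally reached through the asymptotic exponential law and
Fatou's lemma. (We follow the numbering of the arXiv version of~\cite{BGM}.)

The ingredients of our argument have earlier sources. The time $\tau$ already
appears in~\cite[Lemma~2.3]{BGM}, where it is bounded by the inverse of the soft
exit rate. Inequality~\eqref{e:cs} below is the analogue, for killing at a
finite rate, of the classical variational formula for mean hitting times
(see~\cite[Chapter~3]{AF} and~\cite{HKMW}). Inequality~\eqref{e:exit} and
Section~\ref{s:law} adapt the comparison by Aldous and Brown~\cite{AB} of
stationary and quasi-stationary hitting times, which also underlies~\cite{BG}.
The upper bound on $1/\gamma$ splits a variance into local variances and a
difference of means, as in~\cite[Theorem~4]{BGM} and~\cite{MS}. Poisson and
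resolvent equations have been used in metastability to identify limiting Markov
chains, see~\cite{Seo, LMS}. Our contribution is to organize the whole proof
around $\tau$, with these consequences:
\begin{itemize}
\item all the objects and steps listed in the previous paragraph disappear, and
$V$ enters only through the Dirichlet principle;
\item one test function gives both the upper bound on the capacity and the
upper bound on the spectral gap;
\item the overlap needs no separate treatment, and the hypotheses on
$\SS \setminus \RR$ become superfluous.
\end{itemize}

\section{Basic definitions and properties}\label{s:basic}

From now on we assume that $X_\RR$ and $X_\SS$ are irreducible, and we abbreviate
$$
r = \mu(\RR), \qquad s = \mu(\SS), \qquad T = T_{\lambda_\SS}, \qquad
C = C_\kappa^\lambda(\RR,\SS), \qquad \phi^* = \phi^*_{\RR \setminus \SS}.
$$

\subsection{Restricted dynamics}

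The local spectral gaps enter only through the next lemma.

\begin{lmm}\label{l:local}
For $\YY \in \{\RR, \SS\}$, any function $f$ on $\XX$ and any constant $c$,
$$
0 \leq \mu\bigl(\one_\YY (f - c)^2\bigr)
- \mu(\YY)\bigl(\mu_\YY(f) - c\bigr)^2
\leq \frac{\DD(f)}{\gamma_\YY}\,.
$$
\end{lmm}

\noindent{\it Proof:\/}
The middle term equals $\mu(\YY)\var_{\mu_\YY}(f)$. By definition of
$\gamma_\YY$, this is at most $1/\gamma_\YY$ times
$\frac12 \sum_{x,y \in \YY} \mu(x)w(x,y)[f(x) - f(y)]^2$, which is a part of the
sum $\DD(f)$.
\qed

\subsection{Killed process and soft capacity}

The energy of the killed process is the bilinear form
$$
\EE(f,g) = \mu\bigl(f\,(\lambda\one_\SS - \LL)g\bigr), \qquad
\EE(f) = \EE(f,f) = \DD(f) + \lambda\,\mu\bigl(\one_\SS f^2\bigr).
$$
It is non-negative, and symmetric by reversibility. We define
$$
u(x) = \E_x\bigl[\ell_\RR(T)\bigr], \qquad
\tau = \mu_\RR(u) = \E_{\mu_\RR}\bigl[\ell_\RR(T)\bigr].
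$$
Since $X$ is irreducible on a finite set, $u$ is finite, and clearly $\tau > 0$.

\begin{lmm}
We have
\begin{equation}\label{e:u}
\EE(u) = r\tau, \qquad \lambda s\,\mu_\SS(u) = r,
\end{equation}
and, for every function $f$ on $\XX$,
\begin{equation}\label{e:cs}
r\,\mu_\RR(f)^2 \leq \tau\,\EE(f).
\end{equation}
\end{lmm}

\noindent{\it Proof:\/}
Conditioning on the first jump or killing gives the Poisson equation
$(\lambda\one_\SS - \LL)u = \one_\RR$. Hence $\EE(f,u) = r\,\mu_\RR(f)$ for all
$f$. The choices $f = u$ and $f = 1$ give~\eqref{e:u}, because $\mu(\LL u) = 0$.
The Cauchy--Schwarz inequality $\EE(f,u)^2 \leq \EE(u)\,\EE(f)$ then
gives~\eqref{e:cs}.
\qed

\begin{lmm}[Dirichlet principle]\label{l:dirichlet}
The capacity $C$ is the minimum over all $f$ of
$$
F(f) = \EE(f) + \kappa\,\mu\bigl(\one_\RR (f-1)^2\bigr).
$$
\end{lmm}

\noindent{\it Proof:\/}
By~\eqref{e:capdef}, $C = F(V)$. The same conditioning gives
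$(\lambda\one_\SS - \LL)V + \kappa\one_\RR(V - 1) = 0$, which says that $V$ is a
critical point of the convex function $F$.
\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The theorem follows from four non-asymptotic comparisons with $\tau$.

\begin{thm}\label{t:bounds}
For all $\kappa, \lambda > 0$,
\begin{gather}
\frac1{\phi^*} \leq \tau + \frac1{\gamma_\RR}\,, \label{e:exit}\\
\tau \leq \E_{\mu_\RR}[T] \leq \tau + \frac1\lambda\,, \label{e:time}\\
\tau\left\{1 + \frac\kappa{\gamma_\RR}\right\}^{-1}
\leq \frac rC \leq \tau + \frac1\kappa\,, \label{e:cap}\\
s\tau - \frac r\lambda \leq \frac1\gamma
\leq s\tau\left\{1 + \frac\lambda{\gamma_\SS}\right\}
+ \frac1{\gamma_\RR} + \frac1{\gamma_\SS}\,. \label{e:gap}
\end{gather}
\end{thm}

Indeed, under the hypotheses of Theorem~\ref{t:main}, \eqref{e:exit} gives
$\phi^*\tau \geq 1 - \phi^*/\gamma_\RR \to 1$. Each of $1/\kappa$, $1/\lambda$,
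$1/\gamma_\RR$ and $1/\gamma_\SS$ is negligible with respect to $1/\phi^*$, hence
with respect to $\tau$. The two factors in braces tend to one, and $s \geq 1/2$
since $s \geq r$ and $r + s \geq 1$. Therefore \eqref{e:time}--\eqref{e:gap} give
$$
\E_{\mu_\RR}[T] \sim \tau, \qquad \frac rC \sim \tau, \qquad
\frac1\gamma \sim s\tau,
$$
and Theorem~\ref{t:main} follows. It remains to prove Theorem~\ref{t:bounds}.

\subsection{Exit rate and transition time estimates}

\noindent{\it Proof of~\eqref{e:exit}:\/}
By Lemma~\ref{l:local} with $c = 0$ and by~\eqref{e:cs}, every $f$ satisfies
\begin{equation}\label{e:l2}
\mu\bigl(\one_\RR f^2\bigr)
\leq r\,\mu_\RR(f)^2 + \frac{\DD(f)}{\gamma_\RR}
\leq \left(\tau + \frac1{\gamma_\RR}\right)\EE(f).
\end{equation}
If $f$ vanishes outside $\RR \setminus \SS$, then
$\mu(\one_\RR f^2) = \mu(f^2)$ and $\EE(f) = \DD(f)$. We conclude by the
definition of $\phi^*$.
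\qed

\medskip\noindent{\it Proof of~\eqref{e:time}:\/}
As $\RR$ and $\SS$ cover $\XX$ and $\ell_\SS(T) = \sigma_\lambda$, we have
$\ell_\RR(T) \leq T \leq \ell_\RR(T) + \sigma_\lambda$. It suffices to take
expectations.
\qed

\subsection{Capacity estimates}

\noindent{\it Proof of~\eqref{e:cap}:\/}
The function $f = u/\tau$ has $\mu_\RR(f) = 1$ and, by~\eqref{e:u},
$\EE(f) = r/\tau$. Lemma~\ref{l:dirichlet} and Lemma~\ref{l:local} with $c = 1$
give
$$
C \leq F(f) \leq \EE(f) + \frac{\kappa}{\gamma_\RR}\,\DD(f)
\leq \frac r\tau\left\{1 + \frac\kappa{\gamma_\RR}\right\}.
$$
Conversely, let $f$ be any function and $m = \mu_\RR(f)$. By~\eqref{e:cs} and
the first inequality of Lemma~\ref{l:local},
$$
F(f) \geq r\left(\frac{m^2}\tau + \kappa(1 - m)^2\right)
\geq \frac r{\tau + 1/\kappa}\,,
$$
where the last step is the minimization of a quadratic polynomial in $m$.
\qed

\subsection{Spectral gap estimates}

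\noindent{\it Proof of the upper bound in~\eqref{e:gap}:\/}
Let $f$ be any function. Adding a constant changes neither $\var_\mu(f)$ nor
$\DD(f)$, so we may assume $\mu_\SS(f) = 0$. Set $m = \mu_\RR(f)$.
Inequality~\eqref{e:cs} and Lemma~\ref{l:local}, applied in $\SS$ with $c = 0$,
give
$$
r m^2 \leq \tau\,\EE(f)
\leq \tau\left\{1 + \frac\lambda{\gamma_\SS}\right\}\DD(f).
$$
Now take $c = rm/(r+s)$. Since $\one_\RR + \one_\SS \geq 1$, Lemma~\ref{l:local}
yields
$$
\var_\mu(f) \leq \mu\bigl((\one_\RR + \one_\SS)(f - c)^2\bigr)
\leq r(m - c)^2 + sc^2
+ \left(\frac1{\gamma_\RR} + \frac1{\gamma_\SS}\right)\DD(f).
$$
Finally $r(m-c)^2 + sc^2 = rsm^2/(r+s) \leq s \cdot rm^2$, and the two displays
combine into the desired Poincar\'e inequality.
\qed

\medskip\noindent{\it Proof of the lower bound in~\eqref{e:gap}:\/}
We use $u$ as a test function. Set
$\delta = \mu_\RR(u) - \mu_\SS(u)$. By~\eqref{e:u}, $s\delta = s\tau - r/\lambda$,
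so we have to show that $s\delta \leq 1/\gamma$, and we may assume $\delta > 0$.
Jensen's inequality and~\eqref{e:u} give
$$
\DD(u) = r\tau - \lambda\,\mu\bigl(\one_\SS u^2\bigr)
\leq r\tau - \lambda s\,\mu_\SS(u)^2 = r\delta.
$$
On the other hand $\delta = \mu(hu)$, where $h = \one_\RR/r - \one_\SS/s$
satisfies
$$
\mu(h) = 0, \qquad
\mu(h^2) = \frac{r + s - 2\mu(\RR \cap \SS)}{rs}
= \frac{\mu(\RR \mathbin{\triangle} \SS)}{rs} \leq \frac1{rs}\,.
$$
Thus $\delta$ is the covariance of $h$ and $u$, and the Cauchy--Schwarz
inequality gives
$$
rs\,\delta^2 \leq \var_\mu(u) \leq \frac{\DD(u)}\gamma
\leq \frac{r\delta}\gamma\,.
$$
Dividing by $r\delta$ completes the proof of Theorem~\ref{t:bounds}, and with it
that of Theorem~\ref{t:main}.
\qed

\section{Soft exit rate and exponential law}\label{s:law}

The proof in~\cite{BGM} also provides the asymptotics of the soft exit rate and
the limit law of $T$ under $\P_{\mu_\RR}$. Both can be recovered
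from~\eqref{e:l2}. Watching the killed process only while it is in $\RR$ gives a
sub-Markovian process on $\RR$ with lifetime $\ell_\RR(T)$. Call $\LL^*$ its
generator. The soft exit rate $\phi = \phi^*_{\RR,\lambda_\SS}$ is the smallest
eigenvalue of $-\LL^*$.

\begin{prp}
For all $\lambda > 0$,
$$
\tau \leq \frac1\phi \leq \tau + \frac1{\gamma_\RR}
\qquad\text{and}\qquad
\int_0^\infty \bigl|\P_{\mu_\RR}(\phi T > t) - e^{-t}\bigr|\,dt
\leq \frac1\tau\left(\frac1\lambda + \frac1{\gamma_\RR}\right).
$$
In particular, under the hypotheses of Theorem~\ref{t:main}, $\phi \sim C/r$ and
the law of $\phi T$ under $\P_{\mu_\RR}$ converges to the exponential law of
mean one.
\end{prp}

\noindent{\it Proof:\/}
If $\EE(f) = 0$, then $f$ is constant and vanishes on $\SS$. So the Green
operator $G = (\lambda\one_\SS - \LL)^{-1}$ exists and is self-adjoint and
positive definite in $\ell^2(\mu)$. Deleting the excursions out of $\RR$ does
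not change the time spent at a point of $\RR$, so $(-\LL^*)^{-1}$ is the
$\RR \times \RR$ block of $G$. Hence $-\LL^*$ is self-adjoint and positive
definite in $\ell^2(\mu_\RR)$, and
\begin{equation}\label{e:tail}
\P_{\mu_\RR}\bigl(\ell_\RR(T) > t\bigr)
= \mu_\RR\bigl(e^{t\LL^*}\one_\RR\bigr) \leq e^{-\phi t}.
\end{equation}
Integration gives $\tau \leq 1/\phi$. Next, let $g$ be an eigenfunction of
$-\LL^*$ for $\phi$, extended by zero outside $\RR$, and let $f = Gg$. Then
$f = g/\phi$ on $\RR$, so that
$\EE(f) = \mu(fg) = \phi\,\mu(\one_\RR f^2) > 0$. By~\eqref{e:l2},
$1/\phi \leq \tau + 1/\gamma_\RR$.

Both $e^{-\phi t}$ and $\P_{\mu_\RR}(T > t)$ lie above the left-hand side
of~\eqref{e:tail}, whose integral is $\tau$. Their distance in $L^1(dt)$ is
therefore at most
$$
\left(\frac1\phi - \tau\right) + \bigl(\E_{\mu_\RR}[T] - \tau\bigr)
\leq \frac1{\gamma_\RR} + \frac1\lambda\,.
$$
Rescaling time by $\phi \leq 1/\tau$ gives the second estimate. The last
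assertion follows because, as seen in Section~\ref{s:proof},
$1/\gamma_\RR + 1/\lambda \ll \tau \sim r/C$.
\qed

\begin{thebibliography}{HKMW}

\bibitem[AB]{AB} D.~Aldous and M.~Brown.
Inequalities for rare events in time-reversible Markov chains~I.
In {\it Stochastic Inequalities}, IMS Lecture Notes Monogr.\ Ser.~22, 1992.

\bibitem[AF]{AF} D.~Aldous and J.~A.~Fill.
{\it Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, 2002.

\bibitem[BEGK]{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein.
Metastability and low lying spectra in reversible Markov chains.
{\it Comm.\ Math.\ Phys.} 228, 2002. arXiv:math/0007160.

\bibitem[BG]{BG} A.~Bianchi and A.~Gaudilli\`ere.
Metastable states, quasi-stationary distributions and soft measures.
{\it Stochastic Process.\ Appl.} 126, 2016. arXiv:1103.1143.

\bibitem[BGM]{BGM} A.~Bianchi, A.~Gaudilli\`ere and P.~Milanesi.
On soft capacities, quasi-stationary distributions and the pathwise approach to
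metastability. {\it J.\ Stat.\ Phys.} 181, 2020. arXiv:1807.11233.

\bibitem[CGOV]{CGOV} M.~Cassandro, A.~Galves, E.~Olivieri and M.~E.~Vares.
Metastable behavior of stochastic dynamics: a pathwise approach.
{\it J.\ Stat.\ Phys.} 35, 1984.

\bibitem[GMV]{GMV} A.~Gaudilli\`ere, P.~Milanesi and M.~E.~Vares.
Asymptotic exponential law for the transition time to equilibrium of the
metastable kinetic Ising model with vanishing magnetic field.
{\it J.\ Stat.\ Phys.} 179, 2020.

\bibitem[HKMW]{HKMW} L.-J.~Huang, K.-Y.~Kim, Y.-H.~Mao and T.~Wang.
Variational formulas for the exit time of Hunt processes generated by
semi-Dirichlet forms. arXiv:2011.04334.

\bibitem[LMS]{LMS} C.~Landim, D.~Marcondes and I.~Seo.
A resolvent approach to metastability. arXiv:2102.00998.

\bibitem[MS]{MS} G.~Menz and A.~Schlichting.
Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy
landscape. {\it Ann.\ Probab.} 42, 2014. arXiv:1202.1510.

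\bibitem[SchS]{SchS} A.~Schlichting and M.~Slowik.
Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via
capacitary inequalities. {\it Ann.\ Appl.\ Probab.} 29, 2019. arXiv:1705.05135.

\bibitem[Seo]{Seo} I.~Seo.
Analysis of metastable behavior via solutions of Poisson equations.
arXiv:1905.00743.

\end{thebibliography}

\end{document}
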